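\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ddc}{dd^c}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Null}{\operatorname{Null}_J}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\R}{\mathbb R}

\title[The $J$-null locus theorem]{A Short Proof of the Null Locus Theorem\\ for the Semistable $J$-Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Fang and Ma that the $J$-null locus of a semistable pair is analytic and that Murakami's weak solution is smooth on its complement.

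The proof shrinks the pole set of a quasi-plurisubharmonic weight in the second-order estimate. It uses no mass concentration, no global regularization of currents, and no separate relative $L^\infty$ theory. The numerical criterion of Chen and Song is not assumed; it follows from the same argument.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper derives the partial regularity theory of the semistable $J$-equation from Yau's theorem, the subsolution criterion of Song and Weinkove, and the maximum principle.

\subsection{The $J$-equation and its numerical criterion}

Fix K\"ahler forms $\omega,\chi$ on a compact connected complex manifold $X$ of dimension $n\ge2$. Let $\alpha,\beta$ be their classes, and put $c=n\,\beta\cdot\alpha^{n-1}/\alpha^n$ and $\ddc=\sqrt{-1}\partial\bar\partial$. The $J$-equation of Donaldson \cite{Don} and X.~X.~Chen \cite{XXC} is
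\begin{equation}\label{eq:J}
 \tr_{\omega_u}\chi=c,\qquad \omega_u=\omega+\ddc u>0.
\end{equation}
By Song--Weinkove \cite[Theorem~1.1]{SW}, it has a smooth solution if and only if some K\"ahler form $\omega'\in\alpha$ satisfies
\begin{equation}\label{eq:SW}
 c\,\omega'^{\,n-1}-(n-1)\chi\wedge\omega'^{\,n-2}>0.
\end{equation}
To an irreducible subvariety $V$ of dimension $1\le p<n$ one attaches the number
\[
 \cJ(V)=(c\,\alpha^p-p\,\beta\cdot\alpha^{p-1})\cdot[V].
\]
Lejmi--Sz\'ekelyhidi \cite{LS} predicted that \eqref{eq:J} is solvable exactly when all these numbers are positive. This was proved by G.~Chen \cite{Chen} under a uniform lower bound, by Datar--Pingali \cite{DaP} for projective $X$, and by Song \cite{Song} in general.

\subsection{Semistability and the null locus}

The pair $(\alpha,\beta)$ is \emph{$J$-semistable} if $\cJ(V)\ge0$ for all such $V$. Its \emph{null locus} $\Null(\alpha,\beta)$ is the union of those $V$ with $\cJ(V)=0$. Murakami \cite{Mur} showed that a semistable pair has exactly one normalized weak solution, in the sense of Definition~\ref{def:weak}. We prove the following result, which is the main theorem of \cite{FM} together with the converse noted there.

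\begin{theorem}[Fang--Ma]\label{thm:main}
Let $(\alpha,\beta)$ be $J$-semistable, with normalized weak solution $u$. Then $\Null(\alpha,\beta)$ is a proper analytic subset of $X$, it has finitely many irreducible components, and
\[
 u\in C^\infty\bigl(X\setminus\Null(\alpha,\beta)\bigr).
\]
Conversely, $u$ is not of class $C^2$ near any point of $\Null(\alpha,\beta)$.
\end{theorem}

\subsection{Relation to earlier proofs}

The prototype of Theorem~\ref{thm:main} is the theorem of Collins--Tosatti \cite{CT} on nef and big classes. Liu proved the threefold case \cite{Liu3} and the finiteness of the set of null subvarieties \cite{LiuF}.

The proof of Fang and Ma starts from the Chen--Song criterion. It constructs strict subsolutions by mass concentration and regularizes them, preserving the cone condition and controlling their growth. It then glues subsolutions along pinched tubes and applies the relative $L^\infty$ estimate of \cite{FMW}. Liu \cite{LiuM} found another cone-preserving regularization, by Bergman kernels, and relies on \cite{FM} to identify the null locus. Fu--Li--Zhang--Zhang \cite{FLZZ2} extended the theorem to Hessian type equations. They use Bergman regularization, the currents constructed in \cite{FLZZ1}, and auxiliary Monge--Amp\`ere equations for the $L^\infty$ estimate.

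Each of these arguments produces a global strict subsolution that is smooth outside an analytic set. The proof below does not need one. It keeps from \cite{CT,FM} the plan of removing non-null components one at a time. It keeps from \cite{FM} the devices of testing a barrier in the viscosity sense and of averaging it with a smooth approximate solution.

\subsection{Strategy of the proof}

Let $\omega_j=\omega+\ddc u_j$ solve the $J$-equation for $\chi+s_j\omega$, where $s_j\downarrow0$. We look for quasi-psh functions $\phi$, called \emph{weights}, such that
\[
 \tr_\chi\omega_j\le C_K\,e^{Ku_j-\phi}\qquad\text{for all $K>0$ and all $j$}.
\]
There are three steps.

First, Yau's theorem and a separation argument in $\R^k$ give singular strict subsolutions on $X$ and on resolutions of non-null subvarieties. The model is the method of Chiose \cite{Chi} and Popovici \cite{Pop}. Duality was applied to cone conditions in \cite{LiuM,FLZZ1}, and part (i) of Proposition~\ref{prop:sub} is contained in \cite{LiuM}. Part (ii), for which \cite{FM,LiuM} use mass concentration, comes here from the arithmetic--geometric mean inequality.

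Second, a large multiple of a strict subsolution is a weight, however singular it is. This is the second-order estimate of \cite{Wei,SW}, and as in \cite{Wei} the bound on the potential is deduced from it. The Alexandrov--Bakelman--Pucci method, in a form close to \cite{Sz}, then replaces any weight by one with analytic singularities. The passage from an $L^p$ bound on the Laplacian to a pointwise bound is in the spirit of B\l ocki--Dinew \cite{BD}. This step takes the place of regularization.

Third, an explicit sup-convolution extends a subsolution from a non-null component of the pole set. The extension is a subsolution except where it is very negative, and there the previous weight already gives the estimate. The rescaling in its proof is suggested by Kiselman's work \cite{Kis}. A logarithmic sup-convolution is used for another purpose in \cite{CL}, and K\"ahler currents are extended from submanifolds, without a cone condition, in \cite{NPSWZ}.

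\subsection{Plan of the paper}

Section~\ref{sec:setup} collects notation and standard facts. The three steps occupy Sections~\ref{sec:sub}, \ref{sec:weights} and~\ref{sec:minimal}. Section~\ref{sec:proof} shows that the $u_j$ exist and proves Theorem~\ref{thm:main}.

\section{Conventions, subsolutions, and approximants}\label{sec:setup}

\subsection{The trace operators}

We regard real $(1,1)$-forms as Hermitian forms, and write $A(e)$ for the value of $A$ on a vector $e$. Let $A>0$ have eigenvalues $\lambda_1\le\dots\le\lambda_m$ with respect to $\chi>0$. Put $Q_\chi(A)=\tr_A\chi=\sum_i\lambda_i^{-1}$ and, for $m\ge2$,
\begin{equation}\label{eq:P}
 P_\chi(A)=\sum_{i<m}\frac1{\lambda_i}
 =\max_H\tr_{A|_H}(\chi|_H)
 =\max_{(e_i)}\sum_{i<m}\frac1{A(e_i)}.
\end{equation}
Here $H$ runs over hyperplanes and $(e_i)$ over $\chi$-orthonormal frames. Both operators are set equal to $+\infty$ when $A$ is not positive definite. Condition \eqref{eq:SW} says that $P_\chi(\omega')<c$.

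For $F\in\{P,Q\}$, the function $F_\chi(A)$ is convex, lower semicontinuous and nonincreasing in $A$, and nondecreasing in $\chi$. It is homogeneous of degree $-1$ in $A$ and of degree $1$ in $\chi$. The bound $F_\chi(A)\le d$ implies $A\ge\chi/d$, and hence
\begin{equation}\label{eq:perturb}
 F_\chi(A-\varepsilon\chi)\le\frac d{1-\varepsilon d}\qquad(0\le\varepsilon<1/d).
\end{equation}

\subsection{Weak solutions and viscosity subsolutions}

\begin{definition}\label{def:weak}
A \emph{normalized weak solution} is an $\omega$-psh function $u$ with $\sup_Xu=0$ whose non-pluripolar products satisfy
\[
 c\langle\omega_u^p\rangle\ge p\,\chi\wedge\langle\omega_u^{p-1}\rangle\qquad(1\le p\le n),
\]
with equality for $p=n$.
\end{definition}

We shall construct such a solution. Murakami's uniqueness theorem \cite[Theorem~1.7]{Mur} serves only to identify it with the function $u$ of Theorem~\ref{thm:main}.

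\begin{definition}
Let $v$ be upper semicontinuous (usc), with values in $[-\infty,\infty)$. An \emph{upper test} for $v$ at $x$ is a $C^2$ function $q\ge v$ near $x$ with $q(x)=v(x)$. For a smooth closed real $(1,1)$-form $\theta$, we say that $F_\chi(\theta+\ddc v)\le d$ \emph{at $x$} if $F_\chi(\theta+\ddc q)(x)\le d$ for every such $q$.
\end{definition}

We use four standard facts.
\begin{enumerate}
\item[(a)] On a connected manifold, a usc function $v\not\equiv-\infty$ is $\theta$-psh if and only if every upper test $q$ satisfies $\theta+\ddc q\ge0$ at the contact point \cite[Proposition~1.3]{EGZ}.
\item[(b)] On a compact connected K\"ahler manifold, the $\theta$-psh functions with supremum $0$ form a compact subset of $L^1$. By Hartogs' lemma, the supremum is continuous on $\theta$-psh functions for the $L^1$ topology \cite{GZ}.
\item[(c)] If $\phi$ is quasi-psh, the ideal sheaf $\cI(\phi)$ of holomorphic germs $f$ with $|f|^2e^{-\phi}\in L^1_{\rm loc}$ is coherent. It is trivial at points where the Lelong number of $\phi$ vanishes, in particular where $\phi$ is finite \cite[Chapter~5]{Dem}.
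\item[(d)] Let $Y\subsetneq X$ be irreducible. There is a composition of blow-ups $\mu:M\to X$, with smooth centers over $Y_{\rm sing}$, such that the strict transform of $Y$ is smooth \cite{BM}. There is a K\"ahler form $\gamma$ on $M$ which equals $\mu^*\omega+\ddc\psi$ on $M\setminus\mu^{-1}(Y_{\rm sing})$, for a smooth function $\psi\le0$ on that set \cite[Lemma~3.5]{DeP}.
\end{enumerate}

\subsection{Norms of ideals}

Let $\mathbf f$ be a tuple of holomorphic functions and $G$ a smooth positive definite Hermitian matrix function, with Chern connection $D$ and curvature $\Theta$. Then $\partial|\mathbf f|_G^2=\langle D\mathbf f,\mathbf f\rangle_G$ and $\ddc|\mathbf f|_G^2=|D\mathbf f|^2_G-\langle\Theta\mathbf f,\mathbf f\rangle_G$. Locally, these identities give
\begin{equation}\label{eq:norm}
\begin{gathered}
 \ddc\log|\mathbf f|_G^2\ge-C\chi,\\
 C^{-1}|d\mathbf f|^2-C|\mathbf f|^2\chi\le\ddc|\mathbf f|_G^2\le C|d\mathbf f|^2+C|\mathbf f|^2\chi,
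\end{gathered}
\end{equation}
with $C$ independent of $\mathbf f$. Here $|d\mathbf f|^2$ is the form $e\mapsto|d\mathbf f(e)|^2$.

Let $\cI\ne0$ be a coherent ideal sheaf on a compact connected manifold. Choose finitely many local generating tuples $\mathbf f_i$, and cutoffs $\zeta_i$ supported in their domains with no common zero. Put
\[
 \rho_\cI=\sum_i\zeta_i^2|\mathbf f_i|^2,
\]
scaled so that $\rho_\cI\le1$. Near a point where $\zeta_i\ne0$, expressing the other generators through $\mathbf f_i$ gives $\rho_\cI=|\mathbf f_i|_G^2$ with $G>0$. Thus $\log\rho_\cI$ is quasi-psh. For the ideal of an analytic set $Y$ we write $\rho_Y$. If $Y=\{x''=0\}$ in coordinates $(x',x'')$, then likewise $\rho_Y=|x''|_G^2$, and $G>0$ near $Y$ because $\rho_Y$ is comparable to $|x''|^2$.

\subsection{Smooth approximants}

\begin{definition}\label{def:approx}
A \emph{sequence of approximants} for $(\omega,\chi)$ consists of numbers $s_j\downarrow0$ and K\"ahler forms $\omega_j=\omega+\ddc u_j$, with $\sup_Xu_j=0$, such that
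\[
 Q_{\chi_j}(\omega_j)=c_j,\qquad\text{where }\ \chi_j=\chi+s_j\omega,\quad c_j=c+ns_j.
\]
\end{definition}

Given such a sequence, let $(e_i)$ be a $\chi_j$-orthonormal eigenframe of $\omega_j$, with eigenvalues $\lambda_1\le\dots\le\lambda_n$. Set
\[
 w_j=\tr_{\chi_j}\omega_j,\qquad
 \cL_j(B)=\sum_i\frac{B(e_i)}{\lambda_i^2},\qquad \cL_jf=\cL_j(\ddc f).
\]
Then
\begin{equation}\label{eq:elliptic}
 \cL_j(\omega_j)=c_j,\qquad c_j^{-1}\le\lambda_i\le w_j.
\end{equation}
The next lemma is from \cite{Wei,SW}. We recall its proof.

\begin{lemma}\label{lem:SW}
\textup{(i)} There is $C_0>0$, independent of $j$, with $\cL_j\log w_j\ge-C_0$.

\textup{(ii)} Let $\delta>0$. If a form $B$ at $x$ satisfies $P_{\chi_j}(B)\le c_j-2\delta$ and $\cL_j(B)\le c_j+\delta$, then $w_j(x)\le2n/\delta$.
\end{lemma}

\begin{proof}
Take normal coordinates for $\chi_j$ in which $\omega_j=(g_{a\bar b})$ is diagonal at the given point. The curvature of $\chi_j$ is uniformly bounded, so applying $\partial_k\partial_{\bar k}$ to the equation gives
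\[
 \sum_a\frac{g_{a\bar a,k\bar k}}{\lambda_a^2}\ge\sum_{a,b}\frac{|g_{a\bar b,k}|^2}{\lambda_a^2\lambda_b}-C.
\]
Keep the terms with $b=k$, sum over $k$, and use $d\omega_j=0$ and \eqref{eq:elliptic}. By Cauchy--Schwarz,
\[
 \cL_jw_j\ge\sum_{a,k}\frac{|g_{k\bar k,a}|^2}{\lambda_a^2\lambda_k}-Cw_j
 \ge\frac1{w_j}\sum_a\frac{|\partial_aw_j|^2}{\lambda_a^2}-Cw_j.
\]
This is (i). For (ii), Cauchy--Schwarz and \eqref{eq:P} give
\[
 \Bigl(c_j-\frac1{\lambda_n}\Bigr)^2
 \le\sum_{i<n}\frac{B(e_i)}{\lambda_i^2}\sum_{i<n}\frac1{B(e_i)}
 \le(c_j+\delta)(c_j-2\delta)\le\Bigl(c_j-\frac\delta2\Bigr)^2.
\]
Hence $\lambda_n\le2/\delta$.
\end{proof}

\section{Constructing strict subsolutions}\label{sec:sub}

The subsolutions of this section exist without any stability assumption. We shall need no information about their singularities.

\begin{proposition}\label{prop:sub}
Let $\theta,\chi$ be K\"ahler forms on a compact connected manifold $Y$ of dimension $m\ge1$, and let $c_Y=m\int_Y\chi\wedge\theta^{m-1}\big/\int_Y\theta^m$.
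\begin{enumerate}
\item[(i)] Some $\theta$-psh function $\varphi\le0$ satisfies $Q_\chi(\theta+\ddc\varphi)\le c_Y$ at every point.
\item[(ii)] If $m\ge2$, there are $d<c_Y$ and a $\theta$-psh function $\varphi\le0$ satisfying $P_\chi(\theta+\ddc\varphi)\le d$ at every point.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $F=Q$ in case (i) and $F=P$ in case (ii). A \emph{density} will mean a smooth function $g>0$ with $\int g\chi^m=1$. For a K\"ahler form $\theta'\in[\theta]$, put
\[
 I(\theta',g)=\int_YF_\chi(\theta')\,g\,\chi^m.
\]

\smallskip\noindent\textit{Step 1. There is a constant $d$, with $d=c_Y$ in case \textup{(i)} and $d<c_Y$ in case \textup{(ii)}, such that each density $g$ admits $\theta'$ with $I(\theta',g)\le d$.}

Write $V_\theta=\int\theta^m$ and $V_\chi=\int\chi^m$. By Yau's theorem \cite{Yau}, every smooth positive volume form of mass $V_\theta$ is $\theta'^m$ for some K\"ahler form $\theta'\in[\theta]$. Moreover,
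\begin{equation}\label{eq:mean}
 \int Q_\chi(\theta')\,\theta'^m=m\int\chi\wedge\theta'^{\,m-1}=c_YV_\theta.
\end{equation}
In case (i) it suffices to take $\theta'^m=V_\theta\,g\chi^m$.

In case (ii), fix $0<\tau<m/c_Y$ with $\tau^mV_\chi<V_\theta$, and take
\[
 \theta'^m=D\chi^m,\qquad D=(V_\theta-\tau^mV_\chi)g+\tau^m.
\]
The eigenvalues of $\theta'$ have product $D$. The arithmetic--geometric mean inequality therefore gives
\[
 D\,Q_\chi(\theta')-(D-\tau^m)P_\chi(\theta')
 =\lambda_1\cdots\lambda_{m-1}+\sum_{i<m}\frac{\tau^m}{\lambda_i}\ge m\tau^{m-1}.
\]
Integrating and using \eqref{eq:mean}, we obtain
\[
 I(\theta',g)\le d:=\frac{c_YV_\theta-m\tau^{m-1}V_\chi}{V_\theta-\tau^mV_\chi}<c_Y.
\]

\smallskip\noindent\textit{Step 2. There are K\"ahler forms $\theta_k\in[\theta]$ such that}
\begin{equation}\label{eq:weakbound}
 \limsup_{k\to\infty}I(\theta_k,g)\le d\int g\chi^m\qquad\textit{for every continuous }g\ge0.
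\end{equation}

Let $g_1,g_2,\dots$ be uniformly dense among the densities. The set
\[
 \{a\in\R^k:\text{some $\theta'$ has }I(\theta',g_i)<a_i\text{ for all }i\le k\}
\]
is nonempty, open, convex, and stable under increasing coordinates. Suppose it omitted the point with all coordinates $d+1/k$. A separating hyperplane would give $p_i\ge0$ with $\sum p_i=1$ and $I(\theta',\sum p_ig_i)\ge d+1/k$ for all $\theta'$, contrary to Step 1. So we can choose $\theta_k$ with $I(\theta_k,g_i)<d+1/k$ for $i\le k$. For every $\varepsilon>0$, a continuous $g\ge0$ is bounded above by $(\int g\chi^m+\varepsilon)g_i$ for some $i$. This gives \eqref{eq:weakbound}.

\smallskip\noindent\textit{Step 3. Passage to the limit.}

Write $\theta_k=\theta+\ddc\varphi_k$ with $\sup\varphi_k=0$. By (b), we may assume that $\varphi_k$ converges in $L^1$ to a $\theta$-psh function $\varphi\le0$. Let $q$ be an upper test for $\varphi$ at $y_0$, and let $0<\varepsilon<1$. On a small coordinate ball about $y_0$ we have $\theta=\ddc h$, and the constant form $\chi_0=(1-\varepsilon)\chi(y_0)$ satisfies $\chi_0\le\chi$. For a radial mollifier $\varrho_r$, Jensen's inequality gives
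\[
 F_{\chi_0}\bigl(\ddc((h+\varphi_k)*\varrho_r)\bigr)\le F_\chi(\theta_k)*\varrho_r.
\]
By \eqref{eq:weakbound}, the function $f_r=(h+\varphi)*\varrho_r$ satisfies $F_{\chi_0}(\ddc f_r)\le d$.

As $r\downarrow0$, $f_r$ decreases to $h+\varphi$. Hence $f_r-h-q-|y-y_0|^4$ has local maxima at points $y_r\to y_0$. At these points $F_{\chi_0}(\theta+\ddc q+\ddc|y-y_0|^4)\le d$. Let $r\to0$ and then $\varepsilon\to0$.
\end{proof}

\section{Weighted estimates}\label{sec:weights}

In this section and the next we fix a sequence of approximants and make no other assumption on $(\omega,\chi)$. Constants $C$ do not depend on $j$.

\begin{definition}
A \emph{weight} is a quasi-psh function $\phi\not\equiv-\infty$ on $X$ such that
\[
 \sup_j\,\sup_X\,(\log w_j-Ku_j+\phi)<\infty\qquad\text{for every }K>0.
\]
\end{definition}

Since $u_j\le0$, only large $K$ need be checked. We have two ways of producing weights.

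\begin{proposition}\label{prop:max}
Let $\phi_0$ be a weight, or $\phi_0\equiv-\infty$. Let $0<\eta<c$ and $\Lambda\ge4C_0/\eta$. Suppose that $v\not\equiv-\infty$ is usc on $X$ and that
\[
 P_\chi(\omega+\ddc v)\le c-\eta\quad\text{at every point where }\Lambda v>\phi_0.
\]
Then $\phi=\max\{\Lambda v,\phi_0\}$ is a weight.
\end{proposition}

\begin{proposition}\label{prop:abp}
If $\phi$ is a weight and $\cI=\cI((4n+1)\phi)$, then $\log\rho_\cI$ is a weight. Its pole set is analytic and is contained in $\{\phi=-\infty\}$.
\end{proposition}

\subsection{Subsolutions as weights}

\begin{proof}[Proof of Proposition~\ref{prop:max}]
An upper test $q$ for $\phi$ at $x$ is an upper test for $\phi_0$ if $\phi(x)=\phi_0(x)$. Otherwise $q/\Lambda$ is an upper test for $v$, and $\ddc q\ge-\Lambda\omega$ at $x$. So $\phi$ is quasi-psh by (a).

Fix $K>\Lambda$ and put $t=\Lambda/K$ and $\delta=t\eta/4$. Fix an index $k$ with $c_k\le c+\delta$. Set
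\[
 f_j=\phi+K(1-t)u_k-Ku_j,\qquad M_j=\max_Xf_j.
\]
Since $u_k$ is bounded, it suffices to bound $\log w_j+f_j$ from above for large $j$. We first show that
\begin{equation}\label{eq:C2}
 \log w_j+f_j\le C+\max\{M_j,0\}.
\end{equation}

Let $x$ be a maximum point of the left side. If $\phi(x)=\phi_0(x)$, then \eqref{eq:C2} holds because $\phi_0$ is a weight. Otherwise $v$ has an upper test $q$ at $x$ given by
\[
 tq=u_j-(1-t)u_k-K^{-1}\log w_j+\text{const}.
\]
Consider at $x$ the form
\[
 B=\omega_j-K^{-1}\ddc\log w_j=t(\omega+\ddc q)+(1-t)\omega_k.
\]
By convexity, $P_\chi(B)\le t(c-\eta)+(1-t)c_k\le c-3\delta$. Hence $P_{\chi_j}(B)\le c_j-2\delta$ for large $j$. Lemma~\ref{lem:SW}(i) gives $\cL_j(B)\le c_j+C_0/K\le c_j+\delta$. By Lemma~\ref{lem:SW}(ii), $w_j(x)\le2n/\delta$, and \eqref{eq:C2} follows.

It remains to bound $M_j$ from above. Suppose that $M_j\to\infty$ along a subsequence. By (b), we may assume that $u_j$ has a finite limit almost everywhere. The functions $g_j=e^{f_j-M_j}$ then satisfy
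\[
 \max_Xg_j=1,\qquad g_j\to0\ \text{ in }L^1,\qquad w_jg_j\le C,
\]
the last by \eqref{eq:C2}. Also $\ddc f_j\ge-Cw_j\chi$. So if $q$ is an upper test for $g_j$ at a point where $g_j>0$, then at that point
\[
 \ddc q\ge q\,\ddc\log q\ge-Cg_jw_j\chi\ge-C\chi.
\]
At a zero of $g_j$, an upper test has a local minimum, so $\ddc q\ge0$. By (a), all the $g_j$ are $C\chi$-psh. Hartogs' lemma now gives $\max_Xg_j\to0$, a contradiction.
\end{proof}

\subsection{Weights with analytic singularities}

\begin{proof}[Proof of Proposition~\ref{prop:abp}]
The assertions about the pole set $Z$ follow from (c). Fix $K>0$ and put
\[
 h=\log w_j-Ku_j+\log\rho_\cI,\qquad H=\max_Xh.
\]
We must bound $H$ independently of $j$. Take a coordinate ball $\{|z|\le1\}$ centered at a maximum point of $h$, obtained by translation in a fixed finite atlas, and let $f=h-|z|^2$. By \eqref{eq:elliptic}, $\cL_ju_j\le c_j$ and the coefficients of $\cL_j$ are uniformly bounded. With Lemma~\ref{lem:SW}(i) and \eqref{eq:norm}, this gives
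\begin{equation}\label{eq:Lf}
 \cL_jf\ge-C\qquad\text{off }Z.
\end{equation}

Let $\Gamma$ be the set of points of the open ball at which $h\ge H-1$ and the real Hessian $D^2f$ is negative semidefinite. It is disjoint from $Z$. For $\xi\in\R^{2n}$ with $|\xi|<1$, the function $f-\xi\cdot z$ equals $H$ at the center and is less than $H$ on the boundary. Its maximum is therefore attained at a point of $\Gamma$ where $\nabla f=\xi$. Thus $\nabla f(\Gamma)$ contains the unit ball, and the area formula gives
\[
 1\le C\int_\Gamma|\det D^2f|.
\]
On $\Gamma$ we have $\ddc f\le0$, so \eqref{eq:elliptic} and \eqref{eq:Lf} give
\[
 |\det D^2f|\le(-\Delta f)^{2n}\le C(-w_j^2\cL_jf)^{2n}\le Cw_j^{4n}.
\]
Since $e^{H}\le e^{h+1}$ on $\Gamma$, we conclude that
\[
 e^H\le C\int_Xw_j^{4n+1}e^{-Ku_j}\rho_\cI\,\chi^n
 \le C\int_Xe^{-(4n+1)\phi}\rho_\cI\,\chi^n.
\]
The second inequality is the weight property of $\phi$ with exponent $K/(4n+1)$. The last integral is finite by the definition of $\cI$.
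\end{proof}

\section{Removing the non-null components}\label{sec:minimal}

The aim of this section is the following estimate.

\begin{theorem}\label{thm:weight}
For any sequence of approximants there is a weight $\log\rho_\cI$ such that every irreducible component $Y$ of the zero set of $\cI$ has $1\le\dim Y<n$ and $\cJ(Y)\le0$.
\end{theorem}

\subsection{Extension from a submanifold}

\begin{proposition}\label{prop:ext}
Let $\theta,\chi$ be K\"ahler forms on a compact connected $n$-dimensional manifold $M$. Let $Y\subsetneq M$ be a connected closed complex submanifold, and let $0<d<d'$. Let $\varphi\le0$ be a $\theta|_Y$-psh function on $Y$ with
\[
 Q_{\chi|_Y}(\theta|_Y+\ddc\varphi)\le d\quad\text{at every point of }Y;
\]
if $Y$ is a point, let $\varphi=0$. Then there are $a,C_1>0$ and a usc function $\Phi\le1$ on $M$ such that $\Phi|_Y=\varphi$ and
\[
 Q_\chi(\theta+\ddc\Phi)\le d'\quad\text{at every point where }\Phi>a\log\rho_Y+C_1.
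\]
\end{proposition}

\begin{proof}
Write $R=\rho_Y$, and let $\rho(x,y)$ be the corresponding function for the diagonal of $M\times M$. They are comparable to $\operatorname{dist}(x,Y)^2$ and $\operatorname{dist}(x,y)^2$. For a constant $0<b\le1$, put $\Phi=\varphi$ on $Y$ and
\begin{equation}\label{eq:Phi}
 \Phi(x)=R(x)^{1/8}+\max_{y\in Y}\Bigl\{\varphi(y)-b\log\Bigl(1+\frac{\rho(x,y)}{R(x)^{1/2}}\Bigr)\Bigr\},\qquad x\notin Y.
\end{equation}
We take $a=b/4$. The constants $b$ and $C_1\ge1$ are chosen at the end. Cover $Y$ by finitely many small charts $x=(x',x'')$ in which
\[
 Y=\{x''=0\},\qquad R(x)=|x''|^2_{G'(x)},\qquad\rho(x,y)=|x-y|^2_{G(x,y)},
\]
with $G,G'$ smooth and positive definite.

\smallskip\noindent\textit{Step 1. Points of $Y$.}
Off $Y$ the function $\Phi$ is continuous. If $x\to y_0\in Y$ with $\Phi(x)$ bounded below, then the maximizers in \eqref{eq:Phi} tend to $y_0$, so $\limsup\Phi(x)\le\varphi(y_0)$. Thus $\Phi$ is usc. Taking $y=y_0$ in \eqref{eq:Phi} gives
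\[
 \Phi(y_0',x'')\ge\varphi(y_0)+C^{-1}|x''|^{1/4}-C|x''|.
\]
So $\Phi$ has no upper test at a point of $Y$, and there is nothing to check there.

\smallskip\noindent\textit{Step 2. A holomorphic choice of $y$.}
Let $x_0\notin Y$ satisfy $\Phi(x_0)>a\log R_0+C_1$, where $R_0=R(x_0)$. Let $y_0$ be a maximizer in \eqref{eq:Phi}. Since $\varphi\le0$ and $R\le1$,
\begin{equation}\label{eq:close}
 \rho(x_0,y_0)\le R_0^{1/4},\qquad R_0\le e^{-4(C_1-1)/b}.
\end{equation}
By increasing $C_1$ we can make $R_0$ as small as we wish. In particular, $x_0$ and $y_0$ lie well inside one chart. Below, $C$ and $\kappa$ are positive constants and $o(1)$ tends to zero with $R_0$, all independently of $x_0$, $y_0$ and $b$.

Define holomorphic maps near $x_0$ by
\[
 \ell(x)=\tfrac12\,\partial\log R|_{x_0}(x-x_0),\qquad
 \sigma(x)=\bigl(x'+e^{\ell(x)}\xi,\,0\bigr)\in Y,\qquad\text{where }\xi=y_0'-x_0'.
\]
Then $\sigma(x_0)=y_0$, and $x-\sigma(x)=e^{\ell}\,\mathbf f$ with $\mathbf f=(-\xi,e^{-\ell}x'')$. Hence
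\[
 T(x):=\frac{\rho(x,\sigma(x))}{R(x)^{1/2}}=e^{-E}\,|\mathbf f|^2_{G(x,\sigma(x))},
 \qquad E=\tfrac12\log R-2\operatorname{Re}\ell.
\]
The choice of $\ell$ makes $dE(x_0)=0$, and $\ddc E\ge-C\chi$ by \eqref{eq:norm}.

From now on all forms are evaluated at $x_0$. Put
\[
 \Omega=R_0^{-7/8}|dx''|^2.
\]
We have $|d\ell|^2\le C(\chi+R_0^{-1}|dx''|^2)$, and $|\xi|^2\le CR_0^{1/4}$ by \eqref{eq:close}. Therefore
\begin{equation}\label{eq:small}
 |d\sigma-\mathrm{Id}|^2+R_0^{-1/2}|d\mathbf f|^2
 \le C\bigl(R_0^{1/4}\chi+R_0^{-3/4}|dx''|^2\bigr)\le o(1)(\chi+\Omega).
\end{equation}
As $|x_0-y_0|=o(1)$, Cauchy--Schwarz then gives
\begin{equation}\label{eq:forms}
 \pm(\sigma^*\theta-\theta)\le o(1)(\chi+\Omega),\qquad
 \pm(\sigma^*\chi-\chi)\le o(1)(\chi+\Omega).
\end{equation}
Next pull back \eqref{eq:norm} by the holomorphic map $x\mapsto(x,\sigma(x))$. Since $dE=0$,
\[
 \ddc T=e^{-E}\ddc|\mathbf f|_G^2-T\,\ddc E
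 \le CR_0^{-1/2}|d\mathbf f|^2+CT(\chi+\sigma^*\chi).
\]
With \eqref{eq:small} and \eqref{eq:forms}, this yields
\begin{equation}\label{eq:penalty}
 \ddc\log(1+T)\le\frac{\ddc T}{1+T}\le C\chi+o(1)\Omega.
\end{equation}
Finally, \eqref{eq:norm} gives
\begin{equation}\label{eq:cusp}
 \ddc R^{1/8}=\tfrac1{64}R_0^{-7/8}\ddc R+\tfrac7{64}R_0^{1/8}\ddc\log R\ge2\kappa\Omega-o(1)\chi.
\end{equation}

\smallskip\noindent\textit{Step 3. The trace inequality.}
Let $q$ be an upper test for $\Phi$ at $x_0$. Taking $y=\sigma(x)$ in \eqref{eq:Phi} shows that
\[
 q_1=q-R^{1/8}+b\log(1+T)
\]
is an upper test at $x_0$ for the $\sigma^*\theta$-psh function $\varphi\circ\sigma$. So $A=\sigma^*\theta+\ddc q_1$ is semipositive. By \eqref{eq:forms}--\eqref{eq:cusp}, for small $R_0$,
\begin{equation}\label{eq:lower}
 \theta+\ddc q\ge B-(Cb+o(1))\chi,\qquad\text{where }B=A+\kappa\Omega.
\end{equation}

By \eqref{eq:small}, $d\sigma$ maps $\ker\Omega=\{dx''=0\}$ isomorphically onto $T_{y_0}Y$. Let $S$ be any complement of $\ker d\sigma$. Then $\sigma$ identifies a neighborhood of $x_0$ in $x_0+S$ with a neighborhood of $y_0$ in $Y$, and $q_1$ becomes an upper test for $\varphi$. The hypothesis on $\varphi$ gives
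\[
 A|_S>0,\qquad\tr_{A|_S}(\sigma^*\chi|_S)\le d.
\]
(If $Y$ is a point, then $S=0$ and the trace is zero.) The choice $S=\ker\Omega$ shows that $B>0$. Now take for $S$ the $B$-orthogonal complement of $\ker d\sigma$. Since $B\ge A$ and $B\ge\kappa\Omega$,
\[
 \tr_B\sigma^*\chi=\tr_{B|_S}(\sigma^*\chi|_S)\le d,\qquad\tr_B\Omega\le n/\kappa.
\]
By \eqref{eq:forms}, $(1-o(1))\chi\le\sigma^*\chi+o(1)\Omega$, so $Q_\chi(B)\le d+o(1)$. Then \eqref{eq:lower} and \eqref{eq:perturb} give $Q_\chi(\theta+\ddc q)\le d'$, provided we first take $b$ small and then $C_1$ large.
\end{proof}

\subsection{Shrinking the pole set}

\begin{proof}[Proof of Theorem~\ref{thm:weight}]
Proposition~\ref{prop:sub}(ii) on $X$, followed by Proposition~\ref{prop:max} with $\phi_0\equiv-\infty$, gives a weight. Proposition~\ref{prop:abp} then gives one of the form $\log\rho_\cI$. Decreasing sequences of analytic subsets of $X$ are stationary. So among weights of this form we can choose $\phi_0=\log\rho_\cI$ whose pole set $Z$ is minimal under inclusion.

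Suppose that an irreducible component $Y$ of $Z$ is a point or has $\cJ(Y)>0$. We shall construct a weight $\phi\ge\phi_0$ that is finite at some point of $Y$. By Proposition~\ref{prop:abp}, this contradicts minimality.

Take $\mu:M\to X$, $\gamma$ and $\psi$ as in (d), and let $\widetilde Y$ be the strict transform of $Y$. Let $Z_0$ be the union of $Y_{\rm sing}$ and the other components of $Z$, and put $W=\mu^{-1}(Z_0)$. Then
\[
 \mu^{-1}(Z)=\widetilde Y\cup W,\qquad\widetilde Y\not\subset W,\qquad M\setminus W\cong X\setminus Z_0.
\]
For $0<\tau<1$ consider the K\"ahler forms
\[
 \theta=(1-\tau)\mu^*\omega+\tau\gamma,\qquad\widetilde\chi=\mu^*\chi+\tau\gamma.
\]
If $m=\dim Y\ge1$, then as $\tau\to0$,
\[
 d:=\frac{m\int_{\widetilde Y}\widetilde\chi\wedge\theta^{m-1}}{\int_{\widetilde Y}\theta^m}
 \longrightarrow c-\frac{\cJ(Y)}{\alpha^m\cdot[Y]}<c.
\]
Fix $\tau$ with $d<c$, and take $\varphi$ on $\widetilde Y$ from Proposition~\ref{prop:sub}(i). If $m=0$, take any $\tau$, with $\varphi=0$ and $d=c/2$. Proposition~\ref{prop:ext}, applied to $(M,\theta,\widetilde\chi,\widetilde Y)$ with $d<d'<c$, gives $\Phi$, $a$ and $C_1$.

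For constants $0<\varepsilon\le a$ and $C_2$, define
\[
 v=\Phi+\tau\psi+\varepsilon\log\rho_W-C_2\quad\text{on }X\setminus Z_0\cong M\setminus W,
 \qquad v=-\infty\quad\text{on }Z_0.
\]
This function is usc on $X$, since it tends to $-\infty$ along $Z_0$. Off $W$ we have $\mu^*\omega+\tau\ddc\psi=\theta$ and $\mu^*\chi\le\widetilde\chi$, and $\log\rho_W$ is smooth with $\ddc\log\rho_W\ge-C\widetilde\chi$. By \eqref{eq:perturb} and $P\le Q$, we can fix $\varepsilon,\eta>0$ so small that
\begin{equation}\label{eq:good}
 P_\chi(\omega+\ddc v)\le c-\eta\quad\text{at the points of $M\setminus W$ where }\Phi>a\log\rho_{\widetilde Y}+C_1.
\end{equation}
At the remaining points of $M\setminus W$,
\[
 v\le\varepsilon\log(\rho_{\widetilde Y}\rho_W)+C_1-C_2.
\]
By the Nullstellensatz, $(\rho_{\widetilde Y}\rho_W)^N\le C\rho_\cI\circ\mu$ for some $N$. Take $\Lambda\ge\max\{4C_0/\eta,N/\varepsilon\}$ and then $C_2$ large. Then $\Lambda v\le\phi_0$ at those remaining points, and also on $Z_0$.

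By \eqref{eq:good} and Proposition~\ref{prop:max}, $\phi=\max\{\Lambda v,\phi_0\}$ is a weight. It is finite at $\mu(y)\in Y$ whenever $y\in\widetilde Y\setminus W$ and $\varphi(y)>-\infty$. Such points $y$ exist, which is the required contradiction.
\end{proof}

\section{The null locus and proof of the main theorem}\label{sec:proof}

\subsection{Smooth convergence and identification of the pole set}

\begin{proposition}\label{prop:limit}
Suppose that $(\omega,\chi)$ has a sequence of approximants. Then $\Null(\alpha,\beta)$ is a proper analytic subset of $X$. A subsequence of $u_j$ converges to a normalized weak solution, in $L^1(X)$ and in $C^\infty_{\rm loc}(X\setminus\Null(\alpha,\beta))$.
\end{proposition}

\begin{proof}
Let $\cI$ be given by Theorem~\ref{thm:weight}, with zero set $Z$. Taking $K=1$ in the definition of a weight gives
\begin{equation}\label{eq:final}
 w_j\,e^{-u_j}\le C/\rho_\cI.
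\end{equation}
Let $V$ be irreducible of dimension $1\le p<n$. On $V_{\rm reg}$, by \eqref{eq:P}, \eqref{eq:elliptic} and \eqref{eq:final},
\[
 c_j\omega_j^p-p\,\chi_j\wedge\omega_j^{p-1}
 \ge\bigl(c_j-P_{\chi_j}(\omega_j)\bigr)\omega_j^p
 \ge w_j^{-1}\omega_j^p\ge C^{-1}\rho_\cI\,\chi^p.
\]
Integrating and letting $j\to\infty$, we obtain
\[
 \cJ(V)\ge C^{-1}\int_V\rho_\cI\,\chi^p.
\]
So $\cJ(V)\ge0$, and equality forces $V\subset Z$. By Theorem~\ref{thm:weight}, every component of $Z$ is then null. Hence $Z=\Null(\alpha,\beta)$.

By \eqref{eq:final} and \eqref{eq:elliptic}, on each compact subset of $X\setminus Z$ we have $|u_j|\le C$ and $C^{-1}\chi\le\omega_j\le C\chi$. The equations are convex and uniformly elliptic on this range. The complex Evans--Krylov theorem \cite[Theorem~1.2]{TWWY} gives interior H\"older bounds for the second derivatives of $u_j$, and Schauder estimates bound all higher derivatives. With (b), a subsequence converges in $L^1(X)$ and in $C^\infty_{\rm loc}(X\setminus Z)$ to an $\omega$-psh function $u_\infty$ with supremum $0$.

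On $X\setminus Z$ we have $Q_\chi(\omega_{u_\infty})=c$. Diagonalizing gives the relations of Definition~\ref{def:weak} there. They hold on $X$ because non-pluripolar products put no mass on $Z$.
\end{proof}

\subsection{Existence of the approximants}

The next lemma is a consequence of Chen's criterion \cite{Chen}. It also follows from what we have just proved.

\begin{lemma}\label{lem:exist}
If $(\alpha,\beta)$ is $J$-semistable, then $(\omega,\chi)$ has a sequence of approximants.
\end{lemma}

\begin{proof}
Let $\mathcal S$ be the set of $s>0$ for which the $J$-equation of $(\omega,\chi+s\omega)$ has a smooth solution. The constant of this equation is $c+ns$. By the criterion \eqref{eq:SW}, $\mathcal S$ is open. It contains all large $s$, because $P_{\chi+s\omega}(\omega)=P_\chi(\omega)+(n-1)s$.

Suppose that $\mathcal S\ne(0,\infty)$, and let $s_*>0$ be the largest number outside $\mathcal S$. Then $(\omega,\chi+s_*\omega)$ has a sequence of approximants. For this pair, the number attached to a $p$-dimensional subvariety $V$ is
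\[
 \cJ(V)+(n-p)s_*\,\alpha^p\cdot[V]>0,
\]
so its null locus is empty. Proposition~\ref{prop:limit} gives a solution that is smooth on $X$. Thus $s_*\in\mathcal S$, a contradiction.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:exist} and Proposition~\ref{prop:limit}, $\Null(\alpha,\beta)$ is a proper analytic subset, and some normalized weak solution is smooth on its complement. By uniqueness this solution is $u$. The null locus has finitely many irreducible components because $X$ is compact.

For the converse we follow the argument of \cite{FM}. We may assume that $u_j\to u$ in $L^1$. Suppose that $u$ is $C^2$ near the closure of an open set $U$, and let $V$ be an irreducible subvariety of dimension $1\le p<n$ that meets $U$. We show that $\cJ(V)>0$.

By continuity $Q_\chi(\omega_u)=c$ on $\overline U$, so $P_\chi(\omega_u)\le c-\eta$ there for some $\eta>0$. Choose $C_j$ so that the bounded $\omega$-psh function $\widehat u=\max\{u_j,u+C_j\}$ equals $u+C_j$ on $U$. On a coordinate ball write $\omega=\ddc h$, and take a constant form $0<\chi_0\le\chi$. By Jensen's inequality and $u_k\to u$, the functions
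\[
 f_1=(h+u_j)*\varrho_r,\qquad f_2=(h+u+C_j)*\varrho_r
\]
satisfy $P_{\chi_0}(\ddc f_i)\le c_j$. So does $r\log(e^{f_1/r}+e^{f_2/r})$, whose complex Hessian dominates a convex combination of theirs. This function decreases to $h+\widehat u$ as $r\downarrow0$.

Bedford--Taylor products are continuous along bounded decreasing sequences \cite{GZ}. Hence $c_j\omega_{\widehat u}^p\ge p\,\chi_0\wedge\omega_{\widehat u}^{p-1}$ on the part of $V_{\rm reg}$ in the ball. Shrinking the balls, we may replace $\chi_0$ by $\chi$. Since $\widehat u$ is bounded, the total masses on $V_{\rm reg}$ are the intersection numbers, as one sees on a resolution of $V$. Therefore
\[
 (c_j\alpha^p-p\,\beta\cdot\alpha^{p-1})\cdot[V]\ge\eta\int_{V\cap U}\omega_u^p>0.
\]
The right side does not depend on $j$, so $\cJ(V)>0$.
\end{proof}

\begin{remark}
If $\cJ(V)>0$ for every $V$, the null locus is empty. Lemma~\ref{lem:exist} and Proposition~\ref{prop:limit} then give a smooth solution of \eqref{eq:J}. This recovers the existence theorem of \cite{Chen,DaP,Song} for the $J$-equation.
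\end{remark}

\begin{thebibliography}{99}

\bibitem{BM} E. Bierstone and P. Milman, \emph{Canonical desingularization in characteristic zero by blowing up the maximum strata of a local invariant}, Invent. Math. 128 (1997).

\bibitem{BD} Z. B\l ocki and S. Dinew, \emph{A local regularity of the complex Monge--Amp\`ere equation}, Math. Ann. 351 (2011).

\bibitem{Chen} G. Chen, \emph{The $J$-equation and the supercritical deformed Hermitian--Yang--Mills equation}, Invent. Math. 225 (2021).

\bibitem{XXC} X. X. Chen, \emph{On the lower bound of the Mabuchi energy and its application}, Int. Math. Res. Not. (2000).

\bibitem{Chi} I. Chiose, \emph{The K\"ahler rank of compact complex manifolds}, J. Geom. Anal. 26 (2016).

\bibitem{CL} J. Chu and Y. Liu, \emph{Alternative proof of the gradient estimate for complex Hessian equations}, arXiv:2609.33091.

\bibitem{CT} T. Collins and V. Tosatti, \emph{K\"ahler currents and null loci}, Invent. Math. 202 (2015).

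\bibitem{DaP} V. Datar and V. Pingali, \emph{A numerical criterion for generalised Monge--Amp\`ere equations on projective manifolds}, Geom. Funct. Anal. 31 (2021).

\bibitem{Dem} J.-P. Demailly, \emph{Analytic Methods in Algebraic Geometry}, International Press, 2012.

\bibitem{DeP} J.-P. Demailly and M. P\u aun, \emph{Numerical characterization of the K\"ahler cone of a compact K\"ahler manifold}, Ann. of Math. 159 (2004).

\bibitem{Don} S. Donaldson, \emph{Moment maps and diffeomorphisms}, Asian J. Math. 3 (1999).

\bibitem{EGZ} P. Eyssidieux, V. Guedj and A. Zeriahi, \emph{Viscosity solutions to degenerate complex Monge--Amp\`ere equations}, Comm. Pure Appl. Math. 64 (2011).

\bibitem{FM} H. Fang and B. Ma, \emph{The $J$-null locus and local regularity of weak solutions of the semistable $J$-equation}, arXiv:2609.26340.

\bibitem{FMW} H. Fang, B. Ma and J. Wu, \emph{Determinantal capacity and $L^\infty$-estimates}, arXiv:2609.24078.

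\bibitem{FLZZ1} J. Fu, X. Li, D. Zhang and Z. Zhang, \emph{Nakai--Moishezon type criteria for Hessian type equations on compact K\"ahler manifolds}, arXiv:2609.40238.

\bibitem{FLZZ2} J. Fu, X. Li, D. Zhang and Z. Zhang, \emph{On semistable Hessian type equations}, arXiv:2611.41861.

\bibitem{GZ} V. Guedj and A. Zeriahi, \emph{Degenerate Complex Monge--Amp\`ere Equations}, EMS Tracts in Mathematics 26, 2017.

\bibitem{Kis} C. Kiselman, \emph{The partial Legendre transformation for plurisubharmonic functions}, Invent. Math. 49 (1978).

\bibitem{LS} M. Lejmi and G. Sz\'ekelyhidi, \emph{The $J$-flow and stability}, Adv. Math. 274 (2015).

\bibitem{Liu3} J. Liu, \emph{Semistable $J$-equation on K\"ahler threefold}, arXiv:2608.22674.

\bibitem{LiuF} J. Liu, \emph{Finiteness of null subvarieties and optimal destabilizers for the $J$-equation}, arXiv:2609.14713.

\bibitem{LiuM} J. Liu, \emph{The $J$-equation at the birational minimal slope}, arXiv:2609.28411.

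\bibitem{Mur} R. Murakami, \emph{Weak solutions of the generalized Monge--Amp\`ere equation and the supercritical deformed Hermitian--Yang--Mills equation: boundary cases}, arXiv:2605.29258.

\bibitem{NPSWZ} J. Ning, K. Pang, H. Sun, Z. Wang and X. Zhou, \emph{On the extension of K\"ahler currents on compact reduced complex spaces}, arXiv:2608.01330.

\bibitem{Pop} D. Popovici, \emph{Sufficient bigness criterion for differences of two nef classes}, Math. Ann. 364 (2016).

\bibitem{Song} J. Song, \emph{Nakai--Moishezon criterions for complex Hessian equations}, arXiv:2012.07956.

\bibitem{SW} J. Song and B. Weinkove, \emph{On the convergence and singularities of the $J$-flow with applications to the Mabuchi energy}, Comm. Pure Appl. Math. 61 (2008).

\bibitem{Sz} G. Sz\'ekelyhidi, \emph{Fully non-linear elliptic equations on compact Hermitian manifolds}, J. Differential Geom. 109 (2018).

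\bibitem{TWWY} V. Tosatti, Y. Wang, B. Weinkove and X. Yang, \emph{$C^{2,\alpha}$ estimates for nonlinear elliptic equations in complex and almost complex geometry}, Calc. Var. Partial Differential Equations 54 (2015).

\bibitem{Wei} B. Weinkove, \emph{On the $J$-flow in higher dimensions and the lower boundedness of the Mabuchi energy}, J. Differential Geom. 73 (2006).

\bibitem{Yau} S.-T. Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge--Amp\`ere equation, I}, Comm. Pure Appl. Math. 31 (1978).

\end{thebibliography}

\end{document}
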